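# A short proof of the instability of travelling waves in a chemotaxis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries proved that the travelling waves of a Keller–Segel model with nonlinear diffusion and singular sensitivity are nonlinearly unstable, under restrictions on the coefficients, the speed and the weight. His proof uses the essential spectrum and a principle of linearized instability without spectral gap. We give a proof that needs neither. The weighted limits of a solution at $-\infty$ satisfy an exact, explicitly solvable ODE, and instability follows from its solution. The argument covers every admissible weight, so it also removes the restrictions that the spectral method required.

## 1. The result

### Setting

In a frame moving with speed $c$, and with $'=\partial_\xi$, the model is

$$
u_t=\Big(k(u)u'+cu-\chi u\frac{v'}v\Big)',\qquad v_t=v''+cv'+(\gamma-lu)v,\qquad \xi\in\mathbb R. \tag{1}
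$$

We assume throughout that $\chi,\gamma,l>0$, $k\in C^3(\mathbb R)$ and $k\ge k(0)=\alpha>0$. This is hypothesis (H) of Meyries [M]. We also assume $c>2\sqrt\gamma$. Put

$$
P(s)=s^2+cs+\gamma=(s+r_-)(s+r_+),\qquad 0<r_-<r_+,
$$

$$
a=\frac c\chi,\qquad \bar u=\frac{P(a)}l,\qquad \kappa=\frac{c+\chi r_-}\alpha .
$$

Let $E^j$ be the Banach algebra of $C^j$ functions on $\mathbb R$ whose derivatives of orders $0,\dots,j$ have finite limits at $\pm\infty$. Note that

$$
f'(\pm\infty)=0\qquad\text{for every } f\in E^1. \tag{2}
$$

A *wave* is a positive stationary solution $(u_*,v_*)\in E^2\times E^2$ of (1) with $u_*$ strictly decreasing and $u_*(+\infty)=v_*(\pm\infty)=0$.

We use the spaces of [M]. Fix $w\in[r_-,\kappa]$ and smooth weights $\eta_\pm\ge1$ such that

- $\eta_-=e^{-a\xi}$ for $\xi<-1$, and $\eta_-=1$ for $\xi\ge0$;
- $\eta_+=1$ for $\xi<0$, and $\eta_+=e^{w\xi}$ for $\xi\ge1$.

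Put $\eta=\eta_-\eta_+$ and, with the corresponding weighted norms,

$$
X=X_1\times X_2=\eta_+^{-1}E^0\times\eta^{-1}E^0,\qquad D=D_1\times D_2=\eta_+^{-1}E^2\times\eta^{-1}E^2 .
$$

Given a wave, write $(u,v)=(u_*+x,v_*+y)$ and $z=(x,y)$. Then (1) becomes $z_t=F(z)$ with $F(0)=0$. We consider this equation on

$$
\mathcal O=\{z\in D:\ \|y/v_*\|_\infty<\tfrac12\},
$$

which contains the neighbourhood used in [M].

As in [M], the equilibrium $0$ is *unstable* (in the sense of Lyapunov) if, for some $\varepsilon>0$, there are arbitrarily small data in $D$ whose solutions exist up to some integer time $N$ and satisfy $\|z(N)\|_D\ge\varepsilon$.

**Theorem.** *Waves exist for every $c>2\sqrt\gamma$. For every wave and every $w\in[r_-,\kappa]$, the equation $z_t=F(z)$ is locally well-posed in $\mathcal O$, and the equilibrium $z=0$ is unstable.*

### Previous results

For linear diffusion, waves in models of this type were constructed by Nagai and Ikeda [NI] and Schwetlick [S]. Spectral results for related models appear in [NI, DHM]. Stability for a related model under a different class of perturbations is proved in [LLW]. See [W] for a survey.

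The best previous result I know for (1) is in [M], whose arXiv numbering I follow. It proves existence of waves (Theorem 2.1) and local well-posedness under a condition (R1), which says $r_-<\kappa$ (Theorem 2.3). Its main result, Theorem 2.7, is instability under a condition (R2), which says

$$
r_+<w\le\kappa .
$$

This requires $\chi>\alpha-2$ and, if $\alpha>1$, an upper bound on $c$.

The proof in [M], the only one I know, locates unstable essential spectrum using Fredholm theory and exponential dichotomies. It then linearizes the time-one map using optimal regularity and Hölder interpolation, and applies Henry's instability theorem [H, Theorem 5.1.5].

### What is new

- The whole spectral and linearization argument is replaced by the two scalar identities (8) below.
- Condition (R2) is removed.
- The destabilizing data are explicit: $(u,v)=((1-\delta)u_*,v_*)$ works for every small $\delta>0$.

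The preliminary steps are also shorter. One invariant rectangle replaces the reduction to a KPP equation and its asymptotic integration. The Banach algebra structure replaces the term-by-term estimates on $F$.

Sections 2–4 contain the complete proof. They use no result of [M]. Besides elementary ODE theory, they use two textbook facts needed only for local existence, both also used in [M]. Section 5 contains complements that the Theorem does not need.

Three ideas are borrowed. The variable $v'/v$ is the usual Hopf–Cole variable (see [W]). The triangular structure used in Section 3 was observed in [M]. The fact that limits at spatial infinity obey an ODE is familiar for reaction–diffusion systems (see [VVV]).

## 2. The waves

**Lemma 1.** *There is a wave, unique up to translation and to scaling of $v_*$. It satisfies $u_*(-\infty)=\bar u$ and $b:=v_*'/v_*\in E^1$. For every $w\in[r_-,\kappa]$,*

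$$
\eta_+u_*,\quad \eta_-v_*,\quad \frac1{\eta v_*}\ \in E^2,\qquad\text{and}\qquad(\eta_-v_*)(-\infty)>0. \tag{3}
$$

*Proof.* Consider the planar system

$$
u'=\frac{\chi u\,(b-a)}{k(u)},\qquad b'=lu-P(b). \tag{4}
$$

With $b=v'/v$, the first equation says that the flux $k(u)u'+cu-\chi ub$ vanishes. The second is the stationary equation for $v$.

*A connecting orbit.* The Jacobian at the equilibrium $(\bar u,a)$ is

$$
\begin{pmatrix}0&\chi\bar u/k(\bar u)\\ l&-P'(a)\end{pmatrix}.
$$

Its determinant is negative, so the equilibrium is a saddle. By the first row, the components of an unstable eigenvector have the same sign. Hence one branch of the unstable manifold starts in $\{u>\bar u\}$, and the other starts in the rectangle

$$
R=(0,\bar u)\times(-r_-,a).
$$

The latter branch stays in $R$. Indeed, $u'<0$ in $R$ and the line $u=0$ is invariant. For $0<u<\bar u$, we have $b'<0$ on $b=a$ and $b'>0$ on $b=-r_-$.

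On the $\omega$-limit set of this branch, $u$ equals a constant $u_\infty<\bar u$. If $u_\infty>0$, invariance and (4) would give both $b\equiv a$ and $b'\ne0$ on that set. So $u_\infty=0$. At a point of the set where $b$ is largest, $0=b'=-P(b)$, so $b=-r_-$. Thus the branch converges to $(0,-r_-)$.

The eigenvalues at $(0,-r_-)$ are $-\kappa$ and $r_--r_+$. Both ends of the orbit are therefore hyperbolic, and the convergence at both ends is exponential. Call the orbit $(u_*,b)$ and put $v_*=\exp\int_0^\xi b$. By (4), $u_*,b\in E^1$.

*Asymptotics.* Suppose that $f>0$ and that $q=f'/f\in E^1$ converges exponentially to limits $q(-\infty)\ge0\ge q(+\infty)$. Then $f$ converges at each end, to a positive limit if $q\to0$ there and to $0$ otherwise. Since $f'=qf$ and $f''=(q'+q^2)f$, we get $f\in E^2$. This applies to each of the following functions.

| $f$ | $u_*$ | $v_*$ | $\eta_+u_*$ | $\eta_-v_*$ | $1/(\eta v_*)$ |
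|---|---|---|---|---|---|
| $q(-\infty)$ | $0$ | $a$ | $0$ | $0$ | $0$ |
| $q(+\infty)$ | $-\kappa$ | $-r_-$ | $w-\kappa$ | $-r_-$ | $r_--w$ |

The first two columns show that $(u_*,v_*)$ is a wave. The others give (3).

*Uniqueness.* For any wave, $b=v_*'/v_*$ solves $b'=lu_*-P(b)$ on all of $\mathbb R$. It is bounded, because $b'\le-b^2/2$ for large $|b|$, which would force blow-up in one direction. The flux is constant and tends to $0$ at $+\infty$ by (2), so (4) holds. By (2) and (4), $(u_*,b)\to(\bar u,a)$ at $-\infty$. Since $u_*<\bar u$, this is the branch constructed above. ∎

## 3. Local well-posedness

Let $D\hookrightarrow X$ be densely embedded Banach spaces. Call $A\in\mathcal L(D,X)$ *sectorial* if, for all $\lambda$ with sufficiently large real part, $\lambda-A$ is bijective and

$$
|\lambda|\,\|h\|_X+\|h\|_D\le C\|(\lambda-A)h\|_X\qquad(h\in D). \tag{5}
$$

Equivalently, $A$ with domain $D$ generates an analytic semigroup. By a Neumann series, adding an element of $\mathcal L(X)$ preserves sectoriality. These are the two facts we quote.

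**Fact A** ([EN, Theorem VI.4.3]). *If $p_2\in E^1$, $\inf p_2>0$ and $p_1,p_0\in E^0$, then $p_2\partial^2+p_1\partial+p_0:E^2\to E^0$ is sectorial.*

**Fact B** ([L, Theorem 8.1.1 and Proposition 8.2.3]). *Let $\mathcal O$ be an open neighbourhood of $0$ in $D$, and let $F\in C^1(\mathcal O,X)$ with $F(0)=0$. Suppose that $F'$ is locally Lipschitz and every $F'(z)$ is sectorial. Fix $\theta\in(0,1)$ and put*

$$
\|z\|_{\theta,\tau}=\sup_{0\le t\le\tau}\|z(t)\|_D+\sup_{0<s<t\le\tau}s^\theta\,\frac{\|z(t)-z(s)\|_D}{(t-s)^\theta}.
$$

*Then $z_t=F(z)$ is locally well-posed in the following sense.*

1. *Each datum in $\mathcal O$ has, for some $\tau>0$, a solution in $C([0,\tau];\mathcal O)\cap C^1([0,\tau];X)$ with $\|z\|_{\theta,\tau}<\infty$. It is unique among solutions for which this norm is finite for some exponent in $(0,1)$.*
2. *For each given $\tau$, solutions with sufficiently small data exist on $[0,\tau]$ and depend Lipschitz continuously on the data in this norm.*

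In particular, there are $\varepsilon,K>0$ such that

$$
\|z(0)\|_D<\varepsilon\quad\Longrightarrow\quad z\text{ exists on }[0,1]\text{ and }\|z\|_{\theta,1}\le K\|z(0)\|_D. \tag{6}
$$

**Lemma 2.** *The map $F$ of Section 1 satisfies the hypotheses of Fact B. For $z\in\mathcal O$ we have $u,\ \eta_-v\in E^2$ and $\beta:=v'/v\in E^1$.*

*Proof.* The space $D$ is dense in $X$ by mollification. Conjugating $\partial$ by $\eta_+$ or $\eta$ only adds a smooth function that is constant near each end. Hence $\partial,\partial^2:D_i\to X_i$ are bounded, and Fact A also holds for operators $D_i\to X_i$.

*Smoothness.* By (3), $u\in D_1\subset E^2$ and $\eta_-v=\eta_-v_*+\eta y/\eta_+\in E^2$. Also by (3), the linear map $y\mapsto\zeta=y/v_*$ is bounded from $D_2$ to $E^2$, so $\mathcal O$ is open. Inversion is smooth in the Banach algebra $E^1$. Therefore

$$
\beta=b+\frac{\zeta'}{1+\zeta}
$$

is a smooth $E^1$-valued function of $z\in\mathcal O$. Since $k\in C^3$, both $k(u)$ and $k'(u)$ are $C^2$ functions of $z$ with values in $E^0$. Now

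$$
\begin{aligned}
F_1&=k(u)\,u''+\big(k'(u)u'+c-\chi\beta\big)\,u'-\chi\beta'\,u,\\
F_2&=y''+cy'+(\gamma-lu)\,y-lv_*x .
\end{aligned} \tag{7}
$$

Multiplication $E^0\times X_i\to X_i$ is bounded and bilinear. By (3), $x\mapsto v_*x$ is bounded from $X_1$ to $X_2$. Thus $F\in C^2(\mathcal O,X)$, and so $F'$ is locally Lipschitz.

*Sectoriality.* We have

$$
F'(z)=\begin{pmatrix}A_1&B\\0&A_2\end{pmatrix}+\begin{pmatrix}0&0\\-lv&0\end{pmatrix},
$$

where $B=\partial_yF_1\in\mathcal L(D_2,X_1)$ and

$$
A_1h=(k(u)h)''+((c-\chi\beta)h)',\qquad A_2h=h''+ch'+(\gamma-lu)h .
$$

The second matrix belongs to $\mathcal L(X)$ because $\eta_-v\in E^0$, so it suffices to treat the first. By Fact A, $A_1$ and $A_2$ are sectorial. The resolvent equation for the first matrix, with right side $(f_1,f_2)$, has the unique solution

$$
h_2=(\lambda-A_2)^{-1}f_2,\qquad h_1=(\lambda-A_1)^{-1}(f_1+Bh_2).
$$

Since $\|Bh_2\|_{X_1}\le C\|h_2\|_{D_2}\le C'\|f_2\|_{X_2}$, estimate (5) follows. ∎

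## 4. Instability

For any solution in $\mathcal O$, put

$$
m(t)=u(t,-\infty),\qquad n(t)=(\eta_-v)(t,-\infty).
$$

These are continuous affine functionals of $z(t)\in X$, and $z$ is $C^1$ with values in $X$. So we may differentiate in $t$ under the limit $\xi\to-\infty$.

The first equation of (1) reads $u_t=j'$, where $j=k(u)u'+(c-\chi\beta)u\in E^1$. For $\xi<-1$, write $v=e^{a\xi}g$ with $g=\eta_-v\in E^2$. The second equation becomes

$$
g_t=g''+(2a+c)g'+(P(a)-lu)g .
$$

Let $\xi\to-\infty$ in both equations. By (2), $j'$, $g'$ and $g''$ tend to zero. Hence

$$
\boxed{\ \dot m=0,\qquad \dot n=(P(a)-lm)\,n.\ } \tag{8}
$$

Take $\varepsilon$ from (6), and take $z(0)=(-\delta u_*,0)$ with $\delta>0$ small. By (3), this datum lies in $D$ and tends to $0$ with $\delta$.

Suppose that $\|z(N)\|_D<\varepsilon$ at every integer time $N$ that the solution reaches. Then (6), applied repeatedly, shows that the solution is global and bounded in $D$. But $lm(0)=(1-\delta)P(a)$, so (8) gives

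$$
\|\eta y(t)\|_\infty\ \ge\ n(t)-n(0)=n(0)\big(e^{\delta P(a)t}-1\big).
$$

The right side tends to infinity, because $P(a)>0$ and $n(0)>0$ by (3). This contradiction proves instability. Together with Lemmas 1 and 2, it proves the Theorem. ∎

**Remark.** Under (R2), the other end gives a second proof. Let $\ell(t)=(\eta y)(t,+\infty)$. Since $u$ and $v_*$ vanish at $+\infty$, the same computation applied to $F_2$ in (7) gives

$$
\dot\ell=P(-w)\,\ell,\qquad P(-w)=(w-r_-)(w-r_+).
$$

If $w>r_+$, the datum $(0,\delta/\eta)$ therefore leaves the $\varepsilon$-ball within time $O(\log(1/\delta))$.

## 5. Complements

Nothing in this section is needed for the Theorem. We first show that the instability does not depend on perturbing the values at infinity. We then give short proofs of the two auxiliary theorems of [M] that Section 4 bypasses.

### Compactly supported data

**Proposition 3.** *In the Theorem, the destabilizing perturbations may be taken in $C_c^\infty(\mathbb R)\times\{0\}$.*

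*Proof.* Fix $0\le\psi\in C_c^\infty(-2,-1)$ with $\int\psi=1$, so that $\int\psi^2\ge1$. For $L\ge1$, put

$$
\langle f\rangle=\frac1L\int f(\xi)\,\psi(\xi/L)\,d\xi,\qquad z(0)=\big(-\delta\psi(\cdot/L),\,0\big).
$$

Then $|\langle f'\rangle|\le C\|f\|_\infty/L$, and $\|z(0)\|_D\le C\delta$ uniformly in $L$.

Fix a small $\delta>0$. Suppose that, for every $L$, the solution has norm less than $\varepsilon$ at all integer times. Put $\phi=\log(v/v_*)$. By (6), $j$, $\phi$ and $\phi'$ are bounded uniformly in $t$, $\xi$ and $L$. From $x_t=j'$ we get

$$
\langle x(t)\rangle\le-\delta+Ct/L .
$$

The second equation of (1) gives

$$
\phi_t=\big(\phi'+(2b+c)\phi\big)'-2b'\phi+(\phi')^2-lx .
$$

Here $b'\in L^1(\mathbb R)$, by (4) and the exponential convergence. Averaging, dropping $(\phi')^2\ge0$ and integrating in time yield

$$
\langle\phi(t)\rangle\ge l\delta t-C(t+t^2)/L .
$$

Choosing first $t$ and then $L$ large contradicts the bound on $\phi$. ∎

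### The spectral curve

**Proposition 4** (contains [M, Theorem 2.4]). *If $r_-<\kappa$, the spectrum of $F'(0)$ contains $\{P(ih-w):h\in\mathbb R\}$. For $w>r_+$ this includes the positive number $P(-w)$.*

*Proof.* Take $0\ne\psi\in C_c^\infty(1,2)$ and $y_L=e^{(ih-w)\xi}\psi(\xi/L)$ with $L\ge1$. Then $\|y_L\|_{X_2}=\|\psi\|_\infty$, and

$$
F'(0)(0,y_L)=\Big(-\chi\big(u_*(y_L/v_*)'\big)',\ \ y_L''+cy_L'+(\gamma-lu_*)y_L\Big).
$$

Since $u_*'/u_*$, $b$ and $b'$ are bounded,

$$
\big\|\big(F'(0)-P(ih-w)\big)(0,y_L)\big\|_X\le \frac CL+C\sup_{\xi\ge L}\Big(u_*+\frac{u_*}{v_*}\Big).
$$

This tends to $0$ as $L\to\infty$, because the logarithmic derivative of $u_*/v_*$ tends to $r_--\kappa<0$. ∎

### Linearized instability without spectral gap

**Proposition 5** ([M, Theorem 2.6]). *In the abstract setting of Fact B, suppose that $A=F'(0)$ has a spectral value with positive real part. Then $0$ is unstable.*

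*Proof.* Let $T$ be the time-one map and $M=e^A\in\mathcal L(D)$. Unmarked norms are those of $D$.

*Step 1: $\|Tz_0-Mz_0\|\le C\|z_0\|^2$ for small $z_0$.* Put $f(s)=F(z(s))-Az(s)$. On a small ball of radius $r$ about $0$, the map $F-A$ has Lipschitz constant $O(r)$. So (6) gives

$$
\|f(s)\|_X\le C\|z_0\|^2,\qquad \|f(s)-f(1)\|_X\le Cs^{-\theta}(1-s)^\theta\|z_0\|^2 .
$$

By Duhamel's formula, $Tz_0-Mz_0=\int_0^1e^{(1-s)A}f(s)\,ds$, and

$$
A(Tz_0-Mz_0)=\int_0^1Ae^{(1-s)A}\big(f(s)-f(1)\big)\,ds+(e^A-1)f(1).
$$

Since $\|Ae^{tA}\|_{\mathcal L(X)}\le C/t$ for $0<t\le1$, both expressions are $O(\|z_0\|^2)$ in $X$. The graph norm of $A$ is equivalent to the norm of $D$, so the claim follows.

*Step 2.* We follow the classical argument of Rutman, Daleckii and Henry (see [H, GTZ]). The operator $M$ is similar, through a resolvent of $A$, to $e^A$ on $X$. By spectral inclusion, its spectral radius $\rho$ exceeds $1$. Also $\|M^n\|\le C\rho^{3n/2}$ for all $n$.

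Fix $N$. A spectral value of modulus $\rho$ is an approximate eigenvalue. So the complexification of $D$ contains a vector $h$ with $\rho^n/2\le\|M^nh\|\le\rho^n$ for $0\le n\le N$. Its real or imaginary part $p$ satisfies

$$
\|M^np\|\le\rho^n\quad(0\le n\le N),\qquad \|M^Np\|\ge\rho^N/4 .
$$

For small $\delta>0$, put $\delta_n=\delta\rho^{n-N}$, $z_0=\delta_0p$ and $z_{n+1}=Tz_n$. If $n\le N$ and $\|z_i\|\le2\delta_i$ for all $i<n$, then

$$
\|z_n-M^nz_0\|=\Big\|\sum_{i<n}M^{n-1-i}(Tz_i-Mz_i)\Big\|\le C\sum_{i<n}\rho^{3(n-i)/2}\delta_i^2\le C_1\delta_n^2,
$$

with $C_1$ independent of $n$, $N$ and $\delta$.

Fix $\delta$ so small that $C_1\delta\le1/8$ and Step 1 applies on the ball of radius $2\delta$. Induction gives $\|z_n\|\le2\delta_n$ for all $n\le N$, and then $\|z_N\|\ge\delta/4-\delta/8=\delta/8$. Meanwhile $\|z_0\|\le\delta\rho^{-N}\to0$ as $N\to\infty$. ∎
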